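# The 1/N expansion of a chiral lattice of matrices at stretched-exponentially small energies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the one-point Green's function of a $d$-dimensional lattice whose bonds carry complex Gaussian $N\times N$ matrices. Hikami and Zee found that its formal $1/N^2$ correction is singular at the band center. For $d\ge2$ we prove that the whole $1/N$ expansion is valid, in infinite volume and with polylogarithmic remainders, at imaginary energies $i\eta$ down to $\eta=\exp(-N^{1/15})$. In this range the smoothed density of states in two dimensions exceeds the semicircle value by the fraction $\ln^2\eta/(8\pi^2N^2)$, to leading logarithmic order. In higher dimensions the correction is $O(1/N^2)$.

## 1. Introduction

Lattices of random matrices [1,2] describe an electron with $N$ orbitals per site. If the electron hops only between two sublattices, the spectrum is symmetric under $E\to-E$, and a massless mode enters the one-point Green's function $G(z)$ at $z=0$. Hikami and Zee [3], motivated by spin scattering in a Landau level [4], computed the $1/N^2$ term of $G$. They found the singularities $1/E^2$, $1/E$ and $\ln^2E$ for $d=0,1,2$. They left open the higher orders, and whether the $d=2$ singularity describes the model at finite $N$.

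Later work has been mostly field theoretic. The sigma model of Gade and Wegner [5] and its supersymmetric version [6] sum the logarithms. Motrunich, Damle and Huse [7] argued that the sum is modified at the lowest energies. These calculations have no error estimate, and effects invisible in $1/N$ are expected, such as vortices in $d=2$ [8] and a dependence on the parity of $N$ in $d=1$ [9]. Recent numerical work still does not reach the asymptotic regime [10].

The rigorous expansions of the density of states [11] treat models without sublattice symmetry, where the one-point function is massive. With sublattice symmetry, the semicircle law is known at the band center for $\eta\gg1/N$ [12], with an error much larger than the term found in [3]. For band matrices without this symmetry, local laws in $d\ge2$ have been extended to volumes polynomial in $N$ [13]. To our knowledge the $\ln^2$ correction has not been established for $\eta\lesssim 1/N$.

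In this paper we control all orders, at energies far below any power of $1/N$. Let $\rho$ be the density of states on $\mathbb Z^d$, and put

$$
g_N(\eta)=iG(i\eta)=\int\frac{\eta\,\rho(E)\,dE}{E^2+\eta^2},\qquad g=\frac{\sqrt{\eta^2+4}-\eta}{2}.\tag{1.1}
$$

Thus $g_N/\pi$ is the density of states at $E=0$ with resolution $\eta$, and $g/\pi$ is its semicircle value.

**Theorem.** *Let $d\ge2$ and $k\ge0$. There are constants $C$ and $N_0$ such that, for $N\ge N_0$ and $\exp(-N^{1/15})\le\eta\le1$,*

$$
\Big|\,g_N-g-\sum_{j=1}^k\frac{g^{(j)}(\eta)}{N^{2j}}\Big|\le C\Big(\frac{\ln^4(N/\eta)}{N}\Big)^{2k+2}.\tag{1.2}
$$

*The coefficients $g^{(j)}$ are given by (2.9). In particular, uniformly in this range,*

$$
g_N=g+\frac{\ln^2\eta}{8\pi^2N^2}+O\Big(\frac{\ln(2/\eta)}{N^2}\Big)\quad(d=2),\qquad g_N=g+O\Big(\frac1{N^2}\Big)\quad(d\ge3).\tag{1.3}
$$

Section two gives an exact integral with one variable per site and derives the formal expansion from it. In section three we use a complex Langevin equation to construct a test function for the Schwinger–Dyson equations. In section four we insert this function into the exact equations and estimate the remainder.

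## 2. Integral formulation of the lattice of matrices

We work on a torus of even side $L$. The even sites $\alpha$ form the sublattice $A$, which contains the origin, and the odd sites $\beta$ form $B$. We put $\epsilon_v=1$ on $A$ and $\epsilon_v=-1$ on $B$. Let $\sigma_{vw}=1/(2d)$ for nearest neighbors and $0$ otherwise. The $N\times N$ blocks $H_{\alpha\beta}=H_{\beta\alpha}^\dagger$ have independent complex Gaussian entries of variance $\sigma_{\alpha\beta}/N$, and all other blocks vanish. Positive constants $c,C$ depend only on $d$ and $k$.

Let $\mathcal G=(\eta+iH)^{-1}$. The blocks $\mathcal G_{AA}$ and $\mathcal G_{BB}$ are those of $\eta/(\eta^2+H^2)$, so they are positive. If $\xi_i$ are the columns of $H_{AB}$, then

$$
\mathcal G_{AA}=Q^{-1},\qquad Q=\eta+\sum_i\xi_i\xi_i^\dagger/\eta .
$$

Given $H$, draw a complex Gaussian vector $\phi$ with covariance $\mathcal G_{AA}$, and put $a_\alpha=|\phi_\alpha|^2/N$. For a function $F(a,b)$ that is polynomial in further variables $b_\beta$, define

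$$
\langle F\rangle=\mathbb E\Big[F(a,N^{-1}\partial_s)\det(1+s\,\mathcal G_{BB})\Big]_{s=0},\qquad s={\rm diag}(s_\beta)\otimes1_N .\tag{2.1}
$$

On functions of $a$ alone this is an ordinary expectation. In particular $g_N=\langle a_0\rangle$.

Write $y_v$ for $a_v$ on $A$ and for $b_v$ on $B$, and set

$$
Z_v=\eta+\sum_w\sigma_{vw}y_w,\qquad r_v=y_vZ_v,\qquad P_{vw}=\sigma_{vw}y_w/Z_v.\tag{2.2}
$$

The density of $\phi$ is proportional to $\det Q\,e^{-\phi^\dagger Q\phi}$. By Schur's formula,

$$
\det Q\,\det(1+s\mathcal G_{BB})=\prod_\beta(1+s_\beta/\eta)^N\det Q_s,\qquad Q_s=\eta+\sum_i\frac{\xi_i\xi_i^\dagger}{\eta+s_{\beta(i)}} .
$$

We now average over $H$ at fixed $\phi$. For a column at site $\beta$, the weight $e^{-|\xi^\dagger\phi|^2/\eta}$ produces a factor $\eta/Z_\beta$. It also changes the covariance of the column to $C_\beta/N$, where

$$
C_\beta=\sigma_\beta-\frac{\sigma_\beta\phi\phi^\dagger\sigma_\beta}{NZ_\beta},\qquad \sigma_\beta={\rm diag}_\alpha(\sigma_{\alpha\beta})\otimes1_N .
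$$

A determinant is affine in a rank-one perturbation. Hence $\mathbb E\det(X+\xi\xi^\dagger)=(1+\partial_b)\det(X+b\,\mathbb E\xi\xi^\dagger)|_{b=0}$, as in [15]. Apart from the factor $e^{-N\eta\sum a_\alpha}$, the average is therefore

$$
\prod_\beta Z_\beta^{-N}\big(\eta+s_\beta+N^{-1}\partial_{b_\beta}\big)^N\det M\,\Big|_{b=0},\qquad M=\eta+\sum_\beta b_\beta C_\beta.\tag{2.3}
$$

The matrix $M$ equals $Z_\alpha$ on the vectors at site $\alpha$ orthogonal to $\phi_\alpha$. On the span of the $\phi_\alpha$ it acts by the matrix

$$
J={\rm diag}(Z_\alpha)\,(1-P_{AB}P_{BA}).\tag{2.4}
$$

So $\det M=\det(1+P)\prod_\alpha Z_\alpha^N$. Up to a constant, the operator in (2.3) extracts the coefficient of $\prod b_\beta^N$ from $e^{N\sum(\eta+s_\beta)b_\beta}\det M$. Thus $N^{-1}\partial_s$ inserts $b$, and we obtain

$$
\langle F\rangle={\rm const}\int_0^\infty\prod_\alpha\frac{da_\alpha}{a_\alpha}\oint\prod_\beta\frac{db_\beta}{b_\beta}\;F\,\det(1+P)\,e^{-N\sum_v\epsilon_v(r_v-\ln r_v)}.\tag{2.5}
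$$

This is a lattice counterpart of integrating out the fermions in the $GL(1|1)$ model [6]. Adding $\phi_{\alpha'}\phi_\alpha^\dagger$ to both $Q_s$ and $M$ in the same calculation gives

$$
\big\langle F\,a_\alpha(J^{-1})_{\alpha\alpha'}\big\rangle=\frac1N\,\mathbb E\Big[F(a,N^{-1}\partial_s)\big(\det(1+s\mathcal G_{BB})\,\phi_\alpha^\dagger Q_s^{-1}\phi_{\alpha'}\big)\Big]_{s=0}.\tag{2.6}
$$

Put $y_v=ge^{x_v}=g(1+q_v)$, $\partial_v=\partial/\partial x_v$ and $\lambda=N^{-1/2}$, and define

$$
S=\sum_v(\eta y_v-\ln y_v+\ln Z_v),\qquad V=\ln\det(1+P).
$$

Since $\partial_v\sum_w\epsilon_w(r_w-\ln r_w)=\epsilon_v\partial_vS$, integration by parts in (2.5) gives the Schwinger–Dyson equation

$$
\big\langle\lambda^2\epsilon_v(\partial_vX+X\partial_vV)-X\partial_vS\big\rangle=0.\tag{2.7}
$$

The factor $\det(1+P)$ is the Jacobian of $\ln y\to\ln r$. The expansion about the saddle point $x=0$ therefore factorizes in the variables $r_v$, which have the generating functions $(1-\epsilon_vz/N)^{-\epsilon_vN}$. With $d_v=\partial/\partial r_v$, the resulting formal average is

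$$
\langle F\rangle_{\rm f}=\exp\Big[\sum_v\sum_{j\ge2}\frac1j\Big(\frac{\epsilon_v}N\Big)^{j-1}d_v^{\,j}\Big]F\,\Big|_{r=1}.\tag{2.8}
$$

It satisfies (2.7) order by order. Since $\sum\epsilon_vr_v=\eta\sum\epsilon_vy_v$, the average $\langle y_v\rangle_{\rm f}$ is the same on both sublattices. Exchanging the sublattices sends $N$ to $-N$, so only even orders occur:

$$
\langle y_0\rangle_{\rm f}=g+\sum_{j\ge1}N^{-2j}g^{(j)}.\tag{2.9}
$$

Here $y(r)$ solves the planar equation $y_vZ_v=r_v$. An equivalent formal series can be read off from the tree bijection of Chapuy, Féray and Fusy [14].

We now evaluate $g^{(1)}$. Let $e$ run over bonds and sites. For a bond put $u_e=\delta_\alpha+\delta_\beta$ and $c_e=\sigma_{\alpha\beta}y_\alpha y_\beta$. For a site put $u_e=\delta_v$ and $c_e=\eta y_v$. Then

$$
\mathcal A:=\frac{\partial r}{\partial x}={\rm diag}(r)(1+P)=\sum_ec_eu_eu_e^T.\tag{2.10}
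$$

At $x=0$ we have $(\mathcal A^{-1})_{v0}=\epsilon_v\Gamma(v)$, where $\Gamma(v)=(1-g^2\sigma)^{-1}_{v0}$.

The planar free energy $F_0=\sum_ec_e+\sum_vr_v(\ln Z_v-1)$ satisfies $\partial_\eta F_0=\sum y_v$ and $d_vF_0=\ln(r_v/y_v)$. For all $r$ near $1$,

$$
\sum_v\epsilon_vr_vd_v^2F_0=-{\rm Tr}\,\epsilon(1+P)^{-1}=0 .
$$

Applying $\sum\epsilon_wd_w^2$ gives $(\sum\epsilon_vd_v^2)^2F_0=-2\sum d_v^3F_0$ at $r=1$. The $N^{-2}$ term of (2.8), acting on $F_0$, is thus $(\frac13-\frac14)\sum d_v^3F_0$. With $\tau=\eta g=1-g^2$, (2.10) gives

$$
d_0^3F_0=-1+\tau\sum_v\epsilon_v\Gamma(v)^3+(1-\tau)I,\qquad I=\sum_{\alpha,\beta}\sigma_{\alpha\beta}\big(\Gamma(\alpha)-\Gamma(\beta)\big)^3 .
$$

Expanding the cube and using $g^2\sigma\Gamma=\Gamma-\delta_0$, we find $(1-\tau)I=3\Gamma(0)^2-(2+\tau)\sum\epsilon_v\Gamma(v)^3$. Hence

$$
g^{(1)}=\frac1{12}\,\frac{d}{d\eta}\,\frac{3\tau\Gamma(0)^2+2(1-\tau)I}{2+\tau}.\tag{2.11}
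$$

For a lattice of two sites this equals $-g^7/[(1-g^2)^2(1+g^2)^5]$, in agreement with [3].

We shall use the standard bound for the heat kernel $p_t$ of a finite-range symmetric walk. For all $j$ and $K$,

$$
|\nabla^jp_t(v)|\le C_{jK}(1+t)^{-(d+j)/2}\big(1+|v|/\sqrt{1+t}\,\big)^{-K}.\tag{2.12}
$$

On $\mathbb Z^d$ we have $\Gamma=\int_0^\infty e^{-\tau t}p_{g^2t}\,dt$. With $R=1+|v|$, this gives $|\nabla^j\Gamma|\le CR^{2-d-j}$ for $j=1,2,3$.

In $d=2$ it also gives $|\nabla^j\partial_\tau\Gamma|\le CR^{2-j}\ln(2/\eta)$ for $j=2,3$. The same bound follows for $j=1$ because $\Gamma$ is even. Now

$$
\partial_\tau I=-\frac3{2d}\sum_{v,i}\epsilon_v(\nabla_i\Gamma)^2\,\nabla_i\partial_\tau\Gamma .
$$

The sign $\epsilon_v$ alternates, so we may sum by parts twice. The summand then becomes $O(R^{-3}\ln(2/\eta))$. Also $\Gamma(0)=\pi^{-1}\ln(1/\tau)+O(1)$ and $\tau\partial_\tau\Gamma(0)=O(1)$.

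In $d\ge3$, $\Gamma(0)$ is bounded and $|\nabla\partial_\tau\Gamma|\le C\ln(1+R)$, so $\partial_\tau I$ is bounded. We conclude that

$$
g^{(1)}=\frac{\ln^2\eta}{8\pi^2}+O\big(\ln(2/\eta)\big)\quad(d=2),\qquad g^{(1)}=O(1)\quad(d\ge3).\tag{2.13}
$$

## 3. Langevin equation analysis

From now on $N$ is large, and

$$
\eta\le1,\qquad L\ge N/\eta^2,\qquad \ell:=\ln L\le N^{1/14},\qquad n:=\lceil\ell\rceil.\tag{3.1}
$$

In this section $\lambda$ is a free complex variable. We write $[X]_n$ for the Taylor polynomial of $X$ of total degree $n$ in $(q,\lambda)$. Let $\mathcal P$ be the polydisc $\|q\|_\infty,|\lambda|\le c/\ell^2$, and let

$$
\mathcal L=\sum_v\big(\lambda^2\epsilon_v\partial_v^2+f_v\partial_v\big),\qquad f_v=-\partial_vS+\lambda^2\epsilon_v\partial_vV .
$$

We shall construct polynomials $\Phi(q,\lambda)$ and $\mu(\lambda)=\sum_{j=1}^n\mu_j\lambda^j$, of degree at most $n$, such that on $\mathcal P$

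$$
[\mathcal L\Phi]_n=\mu(\lambda)-q_0+O(e^{-cL}),\qquad|\Phi|\le CL^2,\qquad|\partial_0\Phi|\le C\ell,\qquad|\mu_j|\le(C\ell^2)^j.\tag{3.2}
$$

The construction uses the complex Langevin equation [16]

$$
dx_v=f_v(x)\,dt+\lambda\sqrt{2\epsilon_v}\,dW_v,\qquad0\le t\le L^2,\tag{3.3}
$$

where the $W_v$ are independent real Brownian motions. Its role is like that of the Helffer–Sjöstrand representation for real convex actions [17]. We do not assume that (3.3) reproduces the integral (2.5).

*The drift.* In this section $\nabla$ denotes differences between sites two steps apart, which lie on the same sublattice. Put $\Omega=1-g^4\sigma^2$ and $\kappa=c/\ell$, with $c$ small. We claim that for complex $x$ with $\|x\|_\infty\le\kappa$, and for $|\lambda|\le\kappa$,

$$
f'(x)=-\Omega+\nabla^TK_1\nabla+\eta K_2,\qquad|f_v(0)|\le C|\lambda|^2\eta\ell,\tag{3.4}
$$

where the absolute row and column sums of $K_1$ and $K_2$ are at most $C\kappa$.

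The Hessian of $\ln Z_v$ in the direction $\psi$ is

$$
\tfrac12\sum_{w,w'}P_{vw}P_{vw'}(\psi_w-\psi_{w'})^2+\frac{\eta}{Z_v}\sum_wP_{vw}\psi_w^2 .
$$

Thus $S''(0)=\Omega$, and $S''(x)-\Omega$ has the stated form. Since $V=\ln\det\mathcal A-\sum\ln r_v$, it remains to treat $\ln\det\mathcal A$.

The matrix $Y_{ee'}=\sqrt{c_ec_{e'}}\,u_e^T\mathcal A^{-1}u_{e'}$ is symmetric and satisfies $Y^2=Y$. Therefore the Hessian of $\ln\det\mathcal A$ is

$$
\tfrac12\sum_{e,e'}(Y_{ee'})^2\,(u_e\cdot\psi-u_{e'}\cdot\psi)^2.\tag{3.5}
$$

Let $R$ be one plus the distance between $e$ and $e'$. At $x=0$, (2.12) summed over the periods of the torus gives

$$
|Y_{ee'}|\le CR^{-d},\qquad\text{and also}\quad|Y_{ee'}|\le C\sqrt\eta\,R^{1-d}\ \text{ if $e$ is a site}.\tag{3.6}
$$

For general $x$, put $U={\rm diag}(e^{u_e\cdot x}-1)$. Then

$$
Y=(1+U)^{1/2}\,Y(0)\,(1+UY(0))^{-1}(1+U)^{1/2}.
$$

Convolution with $R^{-d}$ multiplies either bound in (3.6) by at most $C\ell$. The Neumann series therefore converges and (3.6) persists. In the same way $\|\mathcal A^{-1}\|\le C/\eta$.

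Consider first the terms of (3.5) in which $e$ or $e'$ is a site. They give $\eta$ times a matrix with row sums at most $C\sum R^{2-2d}\le C\ell$. Here we use $d\ge2$.

If both are bonds, join their $A$ ends and their $B$ ends by paths of at most $CR$ double steps, chosen covariantly under even translations. Then $u_e\cdot\psi-u_{e'}\cdot\psi$ is a sum of at most $CR$ components of $\nabla\psi$. For a fixed displacement, each step lies on at most $CR$ paths. The row sums are again at most $C\sum R^{2-2d}\le C\ell$.

Since $|\lambda|^2\ell\le\kappa$, the first part of (3.4) follows. For the second part, $\partial_vS(0)=0$, while ${\rm Tr}\,Y=L^d$ and translation invariance give $\partial_vV(0)=\tau(1-\Gamma(0))$.

*The linearized equation.* Let $\Pi_t$ be the propagator of $\dot\psi=(-\Omega+\nabla^TK_1\nabla+\eta K_2)\psi$ over a time $t\le L^2$. The matrices $K_i$ may depend on time, subject to the bounds in (3.4). Then

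$$
\|\Pi_t\|_{\infty\to\infty}\le C,\qquad\|\Pi_t\|_{2\to2}\le e^{-c\eta t},\qquad\sum_w|\Pi_t(v,w)|^2+|\Pi_t(v,v)|\le\frac C{1+t}.\tag{3.7}
$$

To see this, put $D=(\nabla,\sqrt\eta)$. By (2.12), the operators $De^{-t\Omega}$ and $De^{-t\Omega}D^T$ have norms at most $C(1+t)^{-1/2}$ and $C(1+t)^{-1}$, in both $\ell^1$ and $\ell^\infty$. In either norm, Duhamel's formula shows that $z=\sup_t(1+t)^{1/2}\|D\psi_t\|$ obeys

$$
z\le C\|\psi_0\|+C\kappa\ell z,\qquad \|\psi_t\|\le \|\psi_0\|+C\kappa z .
$$

Hence $\Pi_t$ is bounded on $\ell^1$ and $\ell^\infty$.

Next, $\psi^\dagger\Omega\psi$ is comparable to $\|D\psi\|_2^2$, so $\frac d{dt}\|\psi\|_2^2\le-\psi^\dagger\Omega\psi$. This gives the second bound.

For the third we follow Nash [18]. The fraction of Fourier modes with $\Omega\le E$ is at most $CE$, which implies $\|\psi\|_2^4\le C\|\psi\|_1^2\,\psi^\dagger\Omega\psi$. Therefore $\|\Pi_t\|_{1\to2}^2\le C/(1+t)$. The transposed propagator solves an equation of the same type. Applying this bound to both, and splitting the time interval in half, completes (3.7).

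*Confinement.* Fix $\lambda_0\le\kappa$. Let $\mathcal E_t$ be the event that, for every complex $|\lambda|\le\lambda_0$, the solution of (3.3) started at $0$ satisfies $\|x\|_\infty\le\kappa/2$ up to time $t$. We show that

$$
1-\mathbb P(\mathcal E_{L^2})\le(L/\lambda_0)^C\exp\big(-c/(\lambda_0^2\ell^3)\big).\tag{3.8}
$$

Fix $t$ and $\lambda$, and consider two noise paths in $\mathcal E_t$. The difference of their solutions obeys the linearized equation, with $f'$ averaged along a segment, forced by the difference of the noises. By (3.7), $x_v(t)$ is Lipschitz on $\mathcal E_t$ in the Cameron–Martin norm, with constant $C\lambda_0\sqrt\ell$.

Let $v$ and $w$ lie on the same sublattice. The inversion of the torus that exchanges them preserves $\mathcal E_t$. Hence the two events

$$
\mathcal E_t\cap\{\pm{\rm Re}(x_v(t)-x_w(t))\ge\kappa/16\}
$$

have equal probability. Their Cameron–Martin distance is at least $c\kappa/(\lambda_0\sqrt\ell)$. By the Gaussian isoperimetric inequality [19], two sets of equal probability at distance $2z$ each have probability at most $e^{-z^2/2}$. So these events have probability at most $\exp(-c/(\lambda_0^2\ell^3))$. The same holds for the imaginary part.

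Now average (3.3) over one sublattice. The term $\nabla^TK_1\nabla$ drops out, and the mean $\bar x$ obeys

$$
d\bar x=\big[-(1-g^4)\bar x+O(\eta\kappa^2\ell)\big]dt+\lambda\sqrt{2\epsilon}\,d\bar W .
$$

The $O(\cdot)$ term contributes less than $\kappa/16$ to $\bar x$. The noise contributes a Gaussian variable of variance at most $C\lambda_0^2/(\eta L^d)\le C\lambda_0^2$. Combining the mean and the differences, we obtain

$$
\mathbb P\big(\mathcal E_t,\ \|x(t)\|_\infty\ge\kappa/4\big)\le L^C\exp\big(-c/(\lambda_0^2\ell^3)\big).\tag{3.9}
$$

Except with probability $L^Ce^{-1/\lambda_0^2}$, all the $W_v$ have $C^{1/4}$ norm at most $L^C/\lambda_0$. Until the first exit, $x$ is then Hölder in $t$ and, by (3.7), Lipschitz in $\lambda$, with constants at most $(L/\lambda_0)^C$. An exit therefore forces the event in (3.9) at one point of a fixed mesh of $(L/\lambda_0)^C$ pairs $(t,\lambda)$. This proves (3.8).

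*The test function.* Let $\lambda_*$ be the supremum of the $\lambda_0$ for which $\mathcal E_{L^2}$ holds. By (3.8),

$$
\mathbb E\lambda_*^{-j}\le(C\ell^2)^j\qquad(j\le n).
$$

By the first bound in (3.7), a solution started from $\|q\|_\infty\le c\kappa$ with $|\lambda|<\lambda_*$ stays in $\|x\|_\infty\le\kappa$. It is analytic in $(q,\lambda)$ there. Define

$$
F_t(q,\lambda)=\mathbb E\big[e^{x_0(t)}-1\big]_n,\qquad\Phi=\int_0^{L^2}F_t\,dt,\qquad\mu(\lambda)=F_{L^2}(0,\lambda).
$$

The Taylor coefficients of $x(t)$ solve a triangular system of linear equations and are polynomials in the noise. The operator $\mathcal L$ does not lower the total degree. The Markov property and Itô's formula, applied order by order, thus give $\partial_tF_t=[\mathcal LF_t]_n$. Consequently $[\mathcal L\Phi]_n=F_{L^2}-q_0$.

Cauchy's estimate, the moment bound on $\lambda_*^{-1}$ and (3.7) give, on $\mathcal P$,

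$$
|F_t|\le C,\qquad|\partial_0F_t|\le\frac C{1+t},\qquad|F_{L^2}-\mu|\le L^Ce^{-c\eta L^2}.
$$

They also give the bound on $\mu_j$. Finally $\mu(0)=0$, because $x=0$ is stationary when $\lambda=0$. This proves (3.2).

## 4. Green's function near the band center

We return to $\lambda=N^{-1/2}$. The weight in (2.5) is complex, so we estimate remainders through the definition (2.1). Put

$$
\theta=N^{-3/13},\qquad p_\eta(\theta)=\mathbb P(|q_0|>\theta),\qquad\Delta=e^{C\ell^2}\big(p_\eta(\theta)+e^{-\theta^2N}\big).\tag{4.1}
$$

Throughout, $h$ is a smooth function of the real variable $q_0$, with $|h|\le1$ and $|h'|\le N$.

*A random field for $b$.* All polynomials below have degree at most $m=n+C$. Let $\omega=e^{2\pi i/(m+1)}$. For a positive matrix $\Sigma$ on $B$, draw independent Gaussian vectors $\phi^{(1)},\dots,\phi^{(m)}$ with covariance $\Sigma$, and put

$$
b_\beta=-\sum_{j=1}^m\omega^j\frac{|\phi_\beta^{(j)}|^2}{N}=g-\sum_{j=1}^m\omega^j\Big(\frac{|\phi_\beta^{(j)}|^2}N-g\Big).\tag{4.2}
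$$

Then

$$
\mathbb E\,e^{N\sum s_\beta b_\beta}=\prod_{j=1}^m\det(1+\omega^js\Sigma)^{-1}=\frac{\det(1+s\Sigma)}{\det\big(1-(-s\Sigma)^{m+1}\big)} .
$$

This agrees with $\det(1+s\Sigma)$ through degree $m$. Taking $\Sigma=\mathcal G_{BB}$, we see that (2.1) is an ordinary expectation over the complex random field $(a,b)$.

The same device applies to (2.6), because

$$
Q_s^{-1}=\mathcal G_{AA}-\mathcal G_{AB}(1+s\mathcal G_{BB})^{-1}s\,\mathcal G_{BA}.
$$

The second term produces the increment of $\det(1+s\mathcal G_{BB})$ when $\mathcal G_{BA}\phi_{\alpha'}\phi_\alpha^\dagger\mathcal G_{AB}$ is added to $\mathcal G_{BB}$. This increment is linear in the rank-one matrix added. By polarization, (2.6) is a sum of five expectations, with $\Sigma=\mathcal G_{BB}$ or $\Sigma=\mathcal G_{BB}+\chi\chi^\dagger$ for unit vectors $\chi$. Their random coefficients are at most $C\eta^{-2}(a_\alpha+a_{\alpha'})$. Adding $\chi\chi^\dagger$ amounts to replacing $\phi^{(j)}$ by $\phi^{(j)}+\zeta_j\chi$, with standard complex Gaussians $\zeta_j$.

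Call a sample good if all $|\zeta_j|\le\theta\sqrt N$, and all $a_\alpha$ and $|\phi_\beta^{(j)}|^2/N$ lie within $\theta g$ of $g$. By translation invariance each of these intensities has the law of $a_0$. So a sample is bad with probability at most $L^C(p_\eta(\theta)+e^{-\theta^2N})$.

In a good sample $\|q\|_\infty\le C\ell\theta$. Thus $(q,\lambda)$ lies in the shrunken polydisc $C\ell^3\theta\,\mathcal P$, and $\ell^3\theta\to0$.

In any sample the covariances are at most $L$. Intensities above $L^3$ therefore contribute at most $e^{-L}$ to the expectations we need. When all intensities are below $L^3$, a polynomial of degree $m$ bounded by $L^C$ on $\mathcal P$ is at most $e^{C\ell^2}$. Hence the bad samples contribute at most $\Delta$ to the average of any such polynomial.

Call a polynomial $F$ *negligible* if it is bounded by $L^C$ on $\mathcal P$ and has only terms of degree $n+1,\dots,m$. In a good sample $|F|\le L^C(C\ell^3\theta)^n$, which is smaller than any fixed power of $1/L$. For any fixed $K$ and large $N$ we thus have

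$$
|\langle hF\rangle|+\big|\langle hF\,a_\alpha(J^{-1})_{\alpha\alpha'}\rangle\big|\le L^{-K}\,\mathbb E|h|+\Delta.\tag{4.3}
$$

We write $\simeq$ for equality up to $L^C$ terms of this kind.

*The truncated Schwinger–Dyson equation.* Suppose $X$ is analytic, $R$ is a polynomial of bounded degree, and both are bounded by $L^C$ on $\mathcal P$. Then $R[X]_n-[RX]_n$ is negligible, by Cauchy's estimate.

Let $R_v$ be the product of $y_wZ_w^2$ over the sites $w$ within distance two of $v$. Both $R_v$ and $1/R_v$ are bounded on $\mathcal P$. Also $(J^{-1})_{\alpha\alpha'}=a_{\alpha'}(\mathcal A^{-1})_{\alpha\alpha'}$ is analytic and bounded by $C/\eta$ there. We claim that

$$
\big\langle h\,[X]_n\,a_\alpha(J^{-1})_{\alpha\alpha'}\big\rangle\simeq\big\langle h\,[X\,a_\alpha(J^{-1})_{\alpha\alpha'}]_n\big\rangle.\tag{4.4}
$$

Indeed, for $\gamma\in A$ put $X_\gamma=X(J^{-1})_{\gamma\alpha'}/R_\gamma$. The expression $\sum_\gamma J_{\gamma'\gamma}R_\gamma[X_\gamma]_n$ is a polynomial, and it differs negligibly from $\delta_{\gamma'\alpha'}[X]_n$. Multiply it by $a_\alpha(J^{-1})_{\alpha\gamma'}$ and sum over $\gamma'$. The result is $a_\alpha R_\alpha[X_\alpha]_n$, which differs negligibly from the polynomial on the right of (4.4).

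Now use $X=hR_v[\partial_v\Phi/R_v]_n$ in (2.7), together with

$$
\partial_vV={\rm Tr}(J^{-1}\partial_vJ)-\sum_\alpha P_{\alpha v}.
$$

The factor $R_v$ clears every local denominator and supplies the factor $a_\alpha$ needed in (4.4). Summing over $v$, we get

$$
\langle h\,[\mathcal L\Phi]_n\rangle+\lambda^2\big\langle(\partial_0h)\,R_0[\partial_0\Phi/R_0]_n\big\rangle\simeq0 .
$$

We insert (3.2) and evaluate the averages on good and bad samples. This gives

$$
\big|\mathbb E\,(q_0-\mu)h(q_0)\big|\le\frac{C\ell}N\,\mathbb E|h'(q_0)|+\frac1L\,\mathbb E|h(q_0)|+\Delta.\tag{4.5}
$$

*The probability of bad samples.* Equation (4.5) is an approximate Stein identity, and it yields a tail bound (compare [20]). Note that $|\mu|\le C\ell^2N^{-1/2}=o(\theta)$.

For $z\ge\theta/4$, let $h$ increase from $0$ at $z$ to $1$ at $z+\delta$, with $h'\le2/\delta$. Choose $\delta=C\ell/(N\theta)$ with a large constant. Then (4.5) gives

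$$
\mathbb P(q_0>z+\delta)\le\tfrac12\,\mathbb P(q_0>z)+8\Delta/\theta .
$$

We iterate from $\theta/4$ to $\theta/2$, and treat the lower tail in the same way. The result is

$$
p_\eta(\theta/2)\le e^{C\ell^2}\big(p_\eta(\theta)+e^{-c\theta^2N/\ell}\big).\tag{4.6}
$$

Next we compare nearby energies. Let $\eta/\eta'\in[1-\theta/10,1]$. The spectral representation gives

$$
(\eta/\eta')\,\mathcal G_{AA}(\eta')\le\mathcal G_{AA}(\eta)\le(\eta'/\eta)\,\mathcal G_{AA}(\eta'),
$$

and $g$ obeys the same inequalities. Given $H$, the variable $|\phi_0|^2$ is a sum of independent exponential variables weighted by the eigenvalues of $\mathcal G_{00}$. Therefore

$$
p_\eta(\theta)\le p_{\eta'}(\theta/2).\tag{4.7}
$$

We start at $\eta=1$. By Gaussian concentration, $N^{-1}{\rm Tr}\,\mathcal G_{00}$ has sub-Gaussian fluctuations of size $1/N$. Integration by parts in $(1+iH)\mathcal G=1$ then gives $g_N+g_N^2=1+O(N^{-2})$. Bernstein's inequality for $|\phi_0|^2$ now gives $p_1(\theta/2)\le Ce^{-c\theta^2N}$.

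Keeping $L$ fixed, we lower $\eta$ by applying (4.7) and (4.6) alternately. At most $C\ell/\theta$ steps are needed, so

$$
p_\eta(\theta)\le\exp\Big(\frac{C\ell^3}\theta-\frac{c\,\theta^2N}\ell\Big).\tag{4.8}
$$

The negative term dominates, because $\theta^3N=N^{4/13}$ while $\ell^4\le N^{4/14}$. In particular $\Delta\le1/L$.

*The expansion.* Taking $h=1$ in (4.5), we find on the torus

$$
g_N=g\,\big(1+\mu(N^{-1/2})\big)+O(1/L).\tag{4.9}
$$

It remains to identify the coefficients $\mu_j$. The formal average satisfies $\langle\mathcal L\Phi\rangle_{\rm f}=0$, and it sends terms of total degree $j$ to $O(\lambda^j)$. Each fixed order of (2.8) involves a bounded number of derivatives, so it is at most $L^C$ times the supremum on $\mathcal P$. By (3.2), the coefficients of $g(1+\mu)$ and of (2.9) therefore differ by $O(e^{-cL})$ at each fixed order. The terms of $\mu$ with $j\ge4k+4$ sum to at most $C(\ell^4/N)^{2k+2}$.

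Finally, let $L$ be the first even integer above $N^{2k+2}/\eta^2$. For $\eta\ge\exp(-N^{1/15})$ and large $N$, (3.1) holds and $\ell\le C\ln(N/\eta)$.

Cutting the lattice into boxes of side $L$ changes $H$ by a matrix of relative rank $O(1/L)$. Hence $g_N$ on the torus and on $\mathbb Z^d$ differ by $O(1/(\eta L))$. Each $g^{(j)}$ is a finite sum of connected diagrams with propagator $\Gamma$, which decays exponentially at a rate at least $c\eta$. So it differs from its infinite-volume limit by at most $L^Ce^{-c\eta L}$.

This proves (1.2). Taking $k=1$ and using (2.13) gives (1.3), since $\ln^{16}(N/\eta)=o(N^2)$.

## 5. Discussion

We have shown that the squared logarithm found diagrammatically in [3] is present in the two-dimensional model at finite $N$, with coefficient $1/(8\pi^2)$. In our range it is therefore not an artifact of sending $N$ to infinity first. This differs from $d=0$, where the $1/N^2$ term ceases to describe the density of states at $E\sim1/N$. The higher orders, including the $1/N^4$ term asked for in [3], are given by (2.8) and are valid in the same range. Any effect beyond the expansion, such as that of vortices, changes $g_N$ there by less than every power of $1/N$.

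The result has three limitations. It concerns imaginary energy, that is, the density of states smoothed with a Lorentzian. The exponent $1/15$ and the powers of the logarithm in (1.2) are not optimized. Most importantly, the correction in (1.3) is still small where we control it. The field theory [5,6] predicts that it exponentiates when $\ln(1/\eta)$ is of order $N$, and [7] predicts a different law at still lower energies. We do not prove either statement. At those scales the field $x$ is not expected to be uniformly small, and the polydisc of section three would have to be replaced by estimates made scale by scale.

## References

[1] F. J. Wegner, Phys. Rev. **B19** (1979) 783; R. Oppermann and F. Wegner, Z. Phys. **B34** (1979) 327.

[2] E. Brézin and A. Zee, Nucl. Phys. **B441** (1995) 409.

[3] S. Hikami and A. Zee, Nucl. Phys. **B446** (1995) 337.

[4] S. Hikami, M. Shirai and F. Wegner, Nucl. Phys. **B408** (1993) 415.

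[5] R. Gade and F. Wegner, Nucl. Phys. **B360** (1991) 213; R. Gade, Nucl. Phys. **B398** (1993) 499.

[6] S. Guruswamy, A. LeClair and A. W. W. Ludwig, Nucl. Phys. **B583** (2000) 475.

[7] O. Motrunich, K. Damle and D. A. Huse, Phys. Rev. **B65** (2002) 064206.

[8] E. J. König, P. M. Ostrovsky, I. V. Protopopov and A. D. Mirlin, Phys. Rev. **B85** (2012) 195130.

[9] P. W. Brouwer, C. Mudry and A. Furusaki, Phys. Rev. Lett. **84** (2000) 2913.

[10] C. A. Leong and B. Roy, arXiv:2612.39763.

[11] F. Constantinescu, G. Felder, K. Gawędzki and A. Kupiainen, J. Stat. Phys. **48** (1987) 365; M. Disertori, H. Pinson and T. Spencer, Commun. Math. Phys. **232** (2002) 83.

[12] O. Ajanki, L. Erdős and T. Krüger, Electron. Commun. Probab. **19** (2014), no. 33.

[13] S. Dubova, K. Yang, H.-T. Yau and J. Yin, arXiv:2503.07606; S. Dubova, F. Yang, H.-T. Yau and J. Yin, arXiv:2507.20274.

[14] G. Chapuy, V. Féray and É. Fusy, J. Combin. Theory **A120** (2013) 2064.

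[15] A. Marcus, D. Spielman and N. Srivastava, Ann. Math. **182** (2015) 327.

[16] G. Parisi, Phys. Lett. **B131** (1983) 393; J. R. Klauder, Phys. Rev. **A29** (1984) 2036.

[17] B. Helffer and J. Sjöstrand, J. Stat. Phys. **74** (1994) 349; A. Naddaf and T. Spencer, Commun. Math. Phys. **183** (1997) 55.

[18] J. Nash, Amer. J. Math. **80** (1958) 931.

[19] C. Borell, Invent. Math. **30** (1975) 207.

[20] S. Chatterjee, Probab. Theory Relat. Fields **138** (2007) 305.
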